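# A back-and-forth construction of homogeneous bipartite graphs with unequal sides

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Goldstern, Grossberg and Kojman proved that there is a homogeneous bipartite graph, neither complete nor empty, with sides of cardinalities $\aleph_0$ and $2^{\aleph_0}$. We define such a graph by one formula, with the 2-adic numbers as its right side, and prove its homogeneity by an ordinary back-and-forth argument. Restricting the right side to rational subspaces gives $2^\lambda$ isomorphism types with sides of cardinalities $\aleph_0$ and $\lambda$, whenever $\lambda\le 2^{\aleph_0}<2^\lambda$.

## §0. Introduction

A bipartite graph is homogeneous when each isomorphism between finite induced subgraphs which keeps left and right in place is the restriction of an automorphism. Following [GGK], a $(\kappa,\lambda)$ *saS graph* is a homogeneous bipartite graph, neither complete nor empty, with $\kappa$ left vertices and $\lambda>\kappa$ right vertices. The main theorem of that paper, [GGK, 1.5], says that an $(\aleph_0,2^{\aleph_0})$ saS graph exists. It answered a question of Kupitz and Perles, who had shown that a *finite* connected, locally 3-symmetric bipartite graph of girth 4 is complete or has sides of equal size.

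We know of two earlier proofs. The original one takes a partial projective limit of finite graphs. It alternates between doubling the right side and applying a bipartite form of Hrushovski's extension theorem [Hr], and it threads automorphisms through the system. The second, due to Kojman and Shelah [KS, §§2–3], is the simplest we know and the closest to ours. They enlarge the left side by Hausdorff's construction of an independent family [Ha], lift all subsets and permutations to the enlargement, and extend the finite partial automorphisms there. They repeat this $\omega$ times and pass to a direct limit of the graphs together with their groups.

The proof below has no system of graphs and lifts no automorphisms. It treats one explicit graph in the way one treats the countable random graph. The idea is that a back-and-forth argument of length $\omega$ can exhaust an uncountable side if each step adds a compact open set instead of a point. Only one lemma is needed, and it is read off from the definition of the graph.

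Several ingredients are classical. Adjacency by binary digits comes from Rado's model of the random graph [R]; see [C] for this model and for back-and-forth. Indexing the countable side by clopen sets is essentially Hausdorff's device, which [KS] also uses. Extension properties for open sets in place of vertices occur, for another purpose, in work of Petrov and Vershik [PV].

Section 1 proves the existence theorem. Section 2 deduces from the same proof two counting theorems which previously needed separate constructions: there are $2^{\aleph_1}$ types of $(\aleph_0,\aleph_1)$ saS graphs if $2^{\aleph_0}<2^{\aleph_1}$ [GGK, 2.8], and there are $2^{2^{\aleph_0}}$ homogeneous families over a countable set up to isomorphism [KS, 4.2]. We do not reprove the uniqueness theorem under Martin's axiom [GGK, 3.1], or the remarks in [GGK] on locally finite automorphisms and uncountable left sides. For the last of these see [KS, §3].

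**0.1 NOTATION:**

(1) The sides $L$ and $R$ of a bipartite graph are always regarded as disjoint. A *partial automorphism* is a 1-1 partial map, possibly infinite, which sends $L$ into $L$ and $R$ into $R$ and preserves edges and non-edges. We write $p[A]$ for the image of $A$ under $p$.

(2) $\mathbb Q_2$ is the space of 2-adic numbers. These are the sums $\sum_{i\ge i_0}c_i2^i$ with $i_0\in\mathbb Z$ and digits $c_i\in\{0,1\}$, so $|\mathbb Q_2|=2^{\aleph_0}$. For $n\ge1$, let $d_n(x)$ be the digit of $2^{-n}$ in $x$. The compact open subgroup $\mathbb Z_2$ consists of those $x$ for which all $d_n(x)$ are $0$.

(3) A *ball* is a set $x+2^k\mathbb Z_2$ with $k\ge0$. Its members are the numbers whose digits agree with those of $x$ in all positions below $k$. Truncating $x$ shows that we may take $x$ rational, so there are countably many balls.

(4) A *block* is a compact open subset of $\mathbb Q_2$, or equivalently a finite, possibly empty, disjoint union of balls. There are countably many blocks. They are closed under finite unions, translations, and intersections with clopen sets. On any given block, $d_n$ vanishes identically for all large $n$.

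## §1. What Does an Explicit saS Graph Look Like?

**1.1 Theorem** ([GGK, 1.5])**:** An $(\aleph_0,2^{\aleph_0})$ saS graph exists.

Here is the graph.

**1.2 Definition:** Let $U_1,U_2,\ldots$ list the blocks, each of them infinitely often. The graph $\Gamma$ has left side $L=\{1,2,\ldots\}$ and right side $R=\mathbb Q_2$, and the set of neighbors of $n\in L$ is
$$N_n=U_n\cup\{x\in\mathbb Q_2: d_n(x)=1\}.$$

For $F\subseteq L$ and $x\in R$, put $t_F(x)=\{n\in F:x\in N_n\}$. Each $N_n$ is clopen, so $t_F$ is locally constant when $F$ is finite.

The two parts of $N_n$ supply the two halves of an extension property.

**1.3 Lemma:** Let $K$ be a block.

(a) For every block $U\subseteq K$ there are infinitely many $n$ with $N_n\cap K=U$.

(b) If $S\subseteq F\subseteq L$ and $F$ is finite, then there is a rational $z$ such that the ball $z+\mathbb Z_2$ misses $K$ and $t_F$ has the constant value $S$ on it.

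*Proof:* (a) Take any $n$ with $U_n=U$ which is so large that $d_n$ vanishes on $K$.

(b) Choose $m\in L\setminus F$ such that $d_m$ vanishes on the block $K\cup\bigcup_{n\in F}U_n$, and let
$$z=2^{-m}+\sum_{n\in S}2^{-n}.$$
Every $x\in z+\mathbb Z_2$ has $d_m(x)=1$, so it lies outside that block. Hence for $n\in F$ we have $x\in N_n\iff d_n(x)=1\iff n\in S$. $\square$

*Proof of 1.1:* The sides of $\Gamma$ have the required cardinalities. By 1.3(b) with $F=\{1\}$, the graph is neither complete nor empty. It remains to prove homogeneity.

Call a partial automorphism $p$ an *approximation* if its domain consists of a finite set $F\subseteq L$ and a finite disjoint union $K$ of balls, on each of which $p$ is a translation. Then $p^{-1}$ is an approximation too, and $p$ takes blocks contained in $K$ to blocks.

(1) *Every finite partial automorphism $f$ extends to an approximation.* Let $F$ and $X$ be the left and right parts of its domain. Take $k$ so large that:

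- the balls $x+2^k\mathbb Z_2$, for $x\in X$, are pairwise disjoint, and $t_F$ is constant on each;
- the balls $f(x)+2^k\mathbb Z_2$, for $x\in X$, are pairwise disjoint, and $t_{f[F]}$ is constant on each.

Extend $f$ by $x+u\mapsto f(x)+u$ for $x\in X$ and $u\in2^k\mathbb Z_2$. The extension is 1-1. It preserves edges and non-edges because $f$ does and these functions are constant on the balls.

(2) *Any left vertex can be added to the domain of an approximation $p$.* Let $\operatorname{dom}p=F\cup K$ and $n\in L\setminus F$. By 1.3(a) there is $n'\in L\setminus p[F]$ with
$$N_{n'}\cap p[K]=p[N_n\cap K].$$
Send $n$ to $n'$.

(3) *Any ball $B$ can be added to the domain of an approximation $p$.* Again let $\operatorname{dom}p=F\cup K$. The block $B\setminus K$ is a finite disjoint union of balls on each of which $t_F$ is constant, and we add these one at a time. So we may assume that $B=w+2^k\mathbb Z_2$, with $w$ rational, misses $K$, and that $t_F$ has a constant value $S$ on $B$. By 1.3(b) there is a rational $z$ such that $z+\mathbb Z_2$ misses $p[K]$ and $t_{p[F]}$ has the constant value $p[S]$ on it. Extend $p$ to $B$ by $x\mapsto x-w+z$. This maps $B$ into $z+\mathbb Z_2$, so the extension is an approximation.

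Now let $f$ be a finite partial automorphism, and extend it by (1). Applying (2) and (3) to an approximation and to its inverse, we can put any left vertex or ball into both its domain and its range. There are only countably many left vertices and balls, so an increasing $\omega$-sequence of approximations takes care of them all. Its union is an automorphism of $\Gamma$ extending $f$. $\square$

**1.4 Remark:** The graph $\Gamma$ meets all the conditions in the question of Kupitz and Perles, although its sides are unequal. By 1.3(a), any two right vertices have infinitely many common neighbors, and each left vertex $n$ has the neighbor $2^{-n}$. So $\Gamma$ is connected and has girth 4. A map which fixes a vertex $v$ and sends $r$ distinct neighbors of $v$ to $r$ distinct neighbors of $v$ is a partial automorphism, so it extends to an automorphism. This is local $r$-symmetry, for every $r$.

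## §2. The number of $(\aleph_0,\lambda)$ saS graphs when $2^{\aleph_0}<2^\lambda$

As in [GGK] and [KS], we produce many different graphs on one left side and then divide by the number of permutations of that side. Here the different graphs are already present inside $\Gamma$.

**2.1 Notation:** For a $\mathbb Q$-linear subspace $V$ with $\mathbb Q\subseteq V\subseteq\mathbb Q_2$, let $\Gamma_V$ be the subgraph of $\Gamma$ induced on $L\cup V$.

**2.2 Lemma:** $\Gamma_V$ is homogeneous, and is neither complete nor empty.

*Proof:* Let $f$ be a finite partial automorphism of $\Gamma_V$, and let $g$ be the automorphism of $\Gamma$ built from $f$ in the proof of 1.1. The translations in step (1) are by the numbers $f(x)-x\in V$, and all later translations are by rationals. Thus $g(y)-y\in V$ for every $y\in\mathbb Q_2$. It follows that $g[V]=V$, so $g$ restricts to an automorphism of $\Gamma_V$ extending $f$. By 1.3(b), the left vertex $1$ has a rational neighbor and a rational non-neighbor. $\square$

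**2.3 Theorem:** Let $\aleph_0<\lambda\le2^{\aleph_0}$. There is an $(\aleph_0,\lambda)$ saS graph. If $2^{\aleph_0}<2^\lambda$, there are exactly $2^\lambda$ of them up to isomorphism.

*Proof:* The dimension of $\mathbb Q_2$ over $\mathbb Q$ is $2^{\aleph_0}$. Fix a linearly independent set $Y$ of cardinality $\lambda$ with $1\in Y$. It has $2^\lambda$ subsets of cardinality $\lambda$ which contain $1$. They span distinct subspaces $V$ of cardinality $\lambda$, and by 2.2 each of the graphs $\Gamma_V$ is an $(\aleph_0,\lambda)$ saS graph.

Distinct $x,y\in\mathbb Q_2$ have distinct sets of neighbors: apply 1.3(a) to a block $K$ containing both and a ball $U\subseteq K$ containing only $x$. Hence, if an isomorphism from $\Gamma_V$ onto $\Gamma_W$ acts on $L$ as the permutation $\pi$, then
$$W=\{y\in\mathbb Q_2: t_L(y)=\pi[t_L(x)]\text{ for some }x\in V\}.$$
So $V$ and $\pi$ determine $W$, and an isomorphism type contains at most $2^{\aleph_0}$ of our $2^\lambda$ graphs. If $2^{\aleph_0}<2^\lambda$, they must represent $2^\lambda$ types. There cannot be more, since a set of $\lambda$ vertices carries only $2^\lambda$ graphs. $\square$

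The case $\lambda=\aleph_1$ is [GGK, 2.8]. For $\lambda=2^{\aleph_0}$ the inequality $2^{\aleph_0}<2^\lambda$ always holds, and we recover [KS, 4.2].

## References

[C] P. J. Cameron, *The random graph*, arXiv:1301.7544.

[GGK] M. Goldstern, R. Grossberg and M. Kojman, *Infinite homogeneous bipartite graphs with unequal sides*, **Discrete Math.** 149 (1996), 69–82. Cited by the numbering of arXiv:math/9409204.

[Ha] F. Hausdorff, *Über zwei Sätze von G. Fichtenholz und L. Kantorovitch*, **Studia Math.** 6 (1936), 18–19.

[Hr] E. Hrushovski, *Extending partial isomorphisms of graphs*, **Combinatorica** 12 (1992), 411–416.

[KS] M. Kojman and S. Shelah, *Homogeneous families and their automorphism groups*, **J. London Math. Soc.** (2) 52 (1995), 303–317. Cited by the numbering of arXiv:math/9409205.

[PV] F. Petrov and A. Vershik, *Uncountable graphs and invariant measures on the set of universal countable graphs*, **Random Structures Algorithms** 37 (2010), 389–406.

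[R] R. Rado, *Universal graphs and universal functions*, **Acta Arith.** 9 (1964), 331–340.
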